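# Random Access Throughput by Summation by Parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits the random access channel of Minero, Franceschetti, and Tse, in which $m$ users are independently active with probability $p$ and only the receiver knows the active set. Their main result is that a single, suitably chosen encoding rate attains the throughput of the symmetric binary deterministic channel, and comes within one bit of the throughput of the symmetric Gaussian channel. We derive both statements from one short argument: a telescoping sum of mutual informations, followed by two summations by parts.

We proceed in three steps. First, we obtain the capacity region of the two-user deterministic channel by uncoded transmission. Second, we approximate the two-user Gaussian capacity region within $1/\sqrt2$ bit, in place of $\sqrt3/2$. Third, for any number of users, we compute the upper bound on the throughput in closed form and show that the loss of a single rate is at most the probability of a collision. This gives the one-bit theorem at once, and a classical fact about the binomial median lowers the constant to half a bit.

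## I. Introduction

A transmitter in a random access system must choose its rate before it knows how many others will share the channel. A high rate risks a collision, and a low rate wastes the slots in which few users are active. Classical multiple access theory avoids this dilemma by fixing the set of users, while the collision model avoids it by fixing the rate. The surveys of Gallager [2] and of Ephremides and Hajek [3] discuss the distance between these two viewpoints.

Minero, Franceschetti, and Tse [1] studied a model in which each user may send many streams, and the receiver decodes more of them when there is less interference. They found that such layering is of little use in a symmetric system. Let $c_k$ be the sum capacity of $k$ users, and suppose that every active user sends one message at rate $c_k/k$, to be decoded whenever at most $k$ users are active. With the best $k$, this scheme is optimal for the binary deterministic (BD) channel [1, Thm. 8]. It is within one bit of optimal for the additive white Gaussian noise (AWGN) channel, for every population size, access probability, and power [1, Thms. 13–15].

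The proof in [1] has four stages. An outer bound is derived by giving the receiver side information and cancelling users in turn. The binomial distribution function is analyzed through the incomplete beta function. A linear program is solved by listing the $m$ neighbors of each of $m$ candidate vertices, with the verification of the list omitted. Finally, the gap is estimated case by case.

In this paper, we replace these stages with a direct argument. The throughput is a weighted sum of the average per-user rates. We level the first $k$ weights to their mean, with $k$ chosen to make that mean largest, and the weights become non-increasing. One summation by parts shows that leveling can only increase the sum. A second one, with the roles of weights and rates exchanged, bounds the new sum by the throughput of the single-rate scheme plus a tail term. The tail vanishes for the BD channel and is at most a probability for the AWGN channel. Lemma 1, Lemma 4, Theorem 5, and inequality (14) form the whole proof of the main result. We also recover the explicit description of the best rate given in [1], and its two-user theorems. No result of [1] is assumed.

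Several ingredients are borrowed. The model, the single-rate and superposition schemes, the outer bound, and the idea of averaging it over orderings of the users are from [1]. The summation inequality is the discrete form of Hardy's lemma. The leveled weights are an instance of the level function of Halperin and Lorentz [5], [6], known in auction theory as ironing [7]. The second summation by parts is the inequality behind Edmonds' greedy algorithm [8], which Tse and Hanly applied to multiple access [9]. Our contribution is to combine these into a short proof.

Among related works, Médard *et al.* [10] considered superposition coding for slotted ALOHA, and [11] surveys the broadcast approach on which the model rests. Later papers allow coding across slots [12] or feedback [13], and so address different questions. We know of no proof of the $m$-user results other than that of [1], whose December 2009 version we use for numbering and comparison.

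Section II gives the model and the outer bound. Sections III and IV treat two users, and may be skipped by a reader interested only in the main result. Section V contains the throughput argument, which Sections VI and VII apply to the two channels. We close with some comments on its scope.

## II. The Additive Random Access Channel

### A. Problem formulation

We write $[m]=\{1,\dots,m\}$ with $m\ge2$, take logarithms in base two, and let $\mathcal C(x)=\frac12\log(1+x)$.

User $i$ maps a finite collection $\mathcal W_i$ of uniform messages to a codeword $\mathbf X_i$ of length $n$. All messages are independent. For each non-empty set $A\subseteq[m]$ of active users, *receiver $A$* observes
$$
\mathbf Y_A=\sum_{i\in A}\mathbf X_i+\mathbf Z_A .
$$
For each $i\in A$, it must decode a subcollection $\mathcal W_i(A)\subseteq\mathcal W_i$ of total rate $r_i(A)$. As in [1], these subcollections shrink as $A$ grows, so
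$$
r_i(B)\le r_i(A)\qquad\text{for } i\in A\subseteq B. \tag{1}
$$
The *capacity region* $\mathscr C$ is the closure of the set of tuples $\{r_i(A)\}$ for which, with some choice of the message collections, the error probability of every receiver can be made to vanish as $n\to\infty$. It is convex by time-sharing.

We consider two channels, and attach to each a sum capacity $c(A)$.

* *BD channel.* Symbols lie in $\mathbb F_2^{n_1}$ and there is no noise. User $i$ can write only on the last $n_i\le n_1$ coordinates, which accounts for the shift in [1]. Here $c(A)=\max_{i\in A}n_i$.
* *AWGN channel.* Symbols are real, the noise is i.i.d. standard Gaussian and independent of the messages, and $\|\mathbf X_i\|^2\le nP_i$ with $P_i>0$. Here $c(A)=\mathcal C(\sum_{i\in A}P_i)$.

For achievability we use the random coding theorem for the multiple access channel (MAC) [4, Ch. 4]. Draw independent codebooks of rates $R_i$ with i.i.d. entries, uniform for the BD channel and Gaussian with variance just below $P_i$ for the AWGN channel. If
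$$
\sum_{i\in B}R_i<c(B)\qquad\text{for all non-empty } B\subseteq A, \tag{2}
$$
then receiver $A$ decodes all users in $A$ with vanishing average error probability. The ensemble does not depend on $A$, so by the union bound one code serves all receivers satisfying (2). Since $\mathscr C$ is closed, we may allow equality in (2).

### B. An outer bound

**Lemma 1.** *Every tuple in $\mathscr C$ satisfies, for all distinct users $i_1,\dots,i_K$,*
$$
\sum_{j=1}^K r_{i_j}(\{i_1,\dots,i_j\})\le c(\{i_1,\dots,i_K\}). \tag{3}
$$

*Proof.* Let $G(A)=I((\mathbf X_i)_{i\in A};\mathbf Y_A)$ and $G(\emptyset)=0$. The codewords are independent, and subtracting $\mathbf X_i$ from $\mathbf Y_A$ gives the channel of receiver $A\setminus\{i\}$. Hence the chain rule reads $G(A)=I(\mathbf X_i;\mathbf Y_A)+G(A\setminus\{i\})$. By Fano's inequality and data processing,
$$
n\,r_i(A)\le I(\mathbf X_i;\mathbf Y_A)+o(n)=G(A)-G(A\setminus\{i\})+o(n).
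$$
Along the sets $\{i_1,\dots,i_j\}$ the right side telescopes, so it remains to note that $G(A)\le nc(A)$. For the BD channel, $\mathbf Y_A$ takes at most $2^{nc(A)}$ values. For the AWGN channel, its total variance is at most $n(1+\sum_{i\in A}P_i)$, and the Gaussian law maximizes entropy. ∎

### C. The case of two users

For $m=2$, write $x_i=r_i(\{i\})$, $y_i=r_i(\{1,2\})$, $b_i=c(\{i\})$, and $c=c(\{1,2\})$. By (1) and (3), $\mathscr C$ lies in the set $\overline{\mathscr C}$ of tuples $(x_1,x_2,y_1,y_2)$ with
$$
0\le y_i\le x_i\le b_i,\qquad x_1+y_2\le c,\qquad x_2+y_1\le c .
$$
In terms of the *overload* $t=\max\{0,\,x_1+x_2-c\}$, the constraints involving $y_1$ and $y_2$ say precisely that
$$
0\le y_i\le x_i-t,\qquad i=1,2. \tag{4}
$$

## III. Example 1: The Two-User BD Channel

Here $b_i=n_i$ and $c=n_1$. The following is [1, Thm. 1].

**Theorem 2.** *For the two-user BD channel, $\mathscr C=\overline{\mathscr C}$.*

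*Proof.* Take a tuple in $\overline{\mathscr C}$. Order the $nn_1$ bit positions of a block so that the $nn_2$ positions available to user 2 come last. User 1 writes uncoded bits in the first $\lfloor nx_1\rfloor$ positions, user 2 does so in the last $\lfloor nx_2\rfloor$, and both write zeros elsewhere. A user who is alone delivers all its bits. When both are active, at most $nt$ positions overlap, so by (4) user $i$ keeps at least $ny_i-1$ bits in known positions free of interference. ∎

## IV. Example 2: The Two-User AWGN Channel

The next statement is [1, Thm. 4], with $1/\sqrt2$ in place of $\sqrt3/2$.

**Theorem 3.** *For the two-user AWGN channel, every tuple in $\overline{\mathscr C}$ is within Euclidean distance $1/\sqrt2$ of a tuple achieved by Gaussian superposition coding and time-sharing, with two messages per user.*

*Proof.* See Appendix I. ∎

The reason is that tuples without overload are achieved by ordinary MAC codes. Time-sharing then leaves just one point to approximate.

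## V. The Throughput of the $m$-User Symmetric Channel

From now on $c(A)=c_{|A|}$, where $c_0=0$ and, for $j\ge1$,
$$
c_j=1\quad\text{(BD, all } n_i=1),\qquad\qquad c_j=\mathcal C(jP)\quad\text{(AWGN, all } P_i=P).
$$
In both cases the increments $d_j=c_j-c_{j-1}$ are non-negative and non-increasing. Therefore $c_j/j$ is non-increasing and at least $d_j$.

Users are independently active with probability $p\in(0,1]$, and $N$ is the number of active users. The *throughput* is the largest expected sum-rate,
$$
T=\max_{r\in\mathscr C}\ \sum_{A}p^{|A|}(1-p)^{m-|A|}\sum_{i\in A}r_i(A).
$$
Let $F_{m,k}(p)$ be the probability of at most $k$ successes in $m$ trials, and define
$$
w_j=j\Pr\{N=j\},\qquad S_k=\sum_{j=1}^kw_j=mp\,F_{m-1,k-1}(p),\qquad T_k=\frac{c_k}{k}S_k .
$$
For $p<1$ the weights $w_1,\dots,w_m$ are positive, and their successive ratios
$$
\frac{w_{j+1}}{w_j}=\frac{m-j}{j}\cdot\frac{p}{1-p} \tag{5}
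$$
decrease with $j$.

### A. Lower and upper bounds

Let $\mathcal P$ be the set of vectors $a\in\mathbb R^m$ such that
$$
a_1\ge\dots\ge a_m\ge0,\qquad \sum_{j=1}^Ka_j\le c_K\quad\text{for all }K\in[m], \tag{6}
$$
and put
$$
\underline T=\max_{k\in[m]}T_k,\qquad \overline T=\max_{a\in\mathcal P}\sum_{j=1}^m w_ja_j .
$$
These are the two bounds of [1], where the variables are $\rho_j=j\binom mj a_j$.

**Lemma 4.** *We have $\underline T\le T\le\overline T$. The value $T_k$ is achieved when each active user sends one message at rate $c_k/k$.*

*Proof.* Since $j\,c_k/k\le c_j$ for $j\le k$, condition (2) holds, with equality allowed, at every receiver with $|A|\le k$. The resulting expected sum-rate is $T_k$.

For the upper bound, take a tuple in $\mathscr C$. Let $a_j$ be the average of $r_i(A)$ over the pairs $(i,A)$ with $i\in A$ and $|A|=j$, so that the expected sum-rate is $\sum_jw_ja_j$. Order the users uniformly at random as $i_1,\dots,i_m$, and let $A_j=\{i_1,\dots,i_j\}$. Both $(i_1,A_j)$ and $(i_j,A_j)$ are uniform over these pairs, so
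$$
a_j=\mathbb E\,r_{i_1}(A_j)=\mathbb E\,r_{i_j}(A_j).
$$
The first expression and (1) show that $a$ is non-increasing. The second and (3) bound its partial sums. Thus $a\in\mathcal P$. ∎

### B. The upper bound in closed form

We use the following form of summation by parts. If $\alpha_1\ge\dots\ge\alpha_m\ge0$, and every partial sum of $\beta$ is at most the corresponding partial sum of $\gamma$, then
$$
\sum_j\alpha_j\beta_j\le\sum_j\alpha_j\gamma_j. \tag{7}
$$
Indeed, with $\alpha_{m+1}=0$,
$$
\sum_{j=1}^m\alpha_j\beta_j=\sum_{K=1}^m(\alpha_K-\alpha_{K+1})\sum_{j=1}^K\beta_j . \tag{8}
$$

**Theorem 5.** *Let $k\in[m]$ maximize $S_k/k$. Then*
$$
\overline T=T_k+\sum_{j>k}w_jd_j . \tag{9}
$$

*Proof.* Let $\lambda=S_k/k$, and define the leveled weights
$$
u=(\underbrace{\lambda,\dots,\lambda}_{k},\,w_{k+1},\dots,w_m).
$$
We have $S_j\le j\lambda$ for all $0\le j\le m$, with equality at $j=k$. This has two consequences.

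First, the partial sums of $w$ are at most those of $u$, and they agree from $j=k$ on.

Second, $u$ is non-increasing. This is clear if $k=m$. If $k<m$, then $p<1$, and taking $j=k+1$ and $j=k-1$ gives
$$
w_{k+1}\le\lambda\le w_k. \tag{10}
$$
So the ratio (5) is at most one at $j=k$, hence also for all larger $j$.

Now let $a\in\mathcal P$. Applying (7) first with $\alpha=a$ and then with $\alpha=u$,
$$
\sum_jw_ja_j\ \le\ \sum_ju_ja_j\ \le\ \sum_ju_jd_j\ =\ \lambda c_k+\sum_{j>k}w_jd_j .
$$
The right side equals that of (9). It is attained at
$$
a^*=(\underbrace{c_k/k,\dots,c_k/k}_{k},\,d_{k+1},\dots,d_m). \tag{11}
$$
This vector is in $\mathcal P$: it is non-increasing, and its $j$th partial sum is $jc_k/k\le c_j$ for $j\le k$ and $c_j$ for $j\ge k$. ∎

### C. The best rate as a function of $p$

The next proposition identifies the index $k$ that attains $\underline T$. It is needed only to describe the answer explicitly, and plays no part in proving optimality or the one-bit gap.

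**Proposition 6.** *For $1\le k<m$, the equation $T_k=T_{k+1}$, that is,*
$$
\frac{c_k}{k}F_{m-1,k-1}(p)=\frac{c_{k+1}}{k+1}F_{m-1,k}(p), \tag{12}
$$
*has exactly one solution $q_k$ in $(0,1)$. Put $q_0=0$ and $q_m=1$. Denote $q_k$ by $p_k$ for the BD channel and by $p_k(P)$ for the AWGN channel. Then:*

1. *$q_0<q_1<\dots<q_m$, and $\underline T=T_k$ for $p\in(q_{k-1},q_k]$.*
2. *$p_1=1/m$, $p_{m-1}=m^{-1/(m-1)}$, and $p_k<k/m$ for $2\le k<m$. Also, $p_k(P)<p_k$ for $1\le k<m$.*
3. *For each $k\in[m]$, $S_k$ is concave and strictly increasing in $p$ on $(0,p_k]$.*

*Proof.* See Appendix II. ∎

## VI. Example 1: The $m$-User Symmetric BD Channel

**Theorem 7.** *For the symmetric BD channel, $T=\underline T=\overline T$. Explicitly,*
$$
T=\frac{mp}{k}F_{m-1,k-1}(p)\qquad\text{for }p\in(p_{k-1},p_k],
$$
*and this is achieved with one message per user at rate $1/k$. The throughput is continuous in $p$, and it is concave and strictly increasing on each of these intervals.*

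*Proof.* Since $d_j=0$ for $j\ge2$, the sum in (9) vanishes. Thus $\overline T\le\underline T$, and Lemma 4 gives equality throughout. A maximum of finitely many polynomials is continuous, and the rest is Proposition 6. ∎

*Remark 1:* This is [1, Thm. 8]. The statement there prints $F_{m-1,k}$, but its proof gives $F_{m-1,k-1}$, as here.

*Remark 2:* The rate regions of [1] follow as well. Let $\mathbf 1_k$ be the indicator vector of $[k]$. The $k$th single-rate scheme has average rates $(c_k/k)\mathbf 1_k$. A non-negative, non-increasing vector $a$ equals $\sum_k(a_k-a_{k+1})\mathbf 1_k$, with $a_{m+1}=0$. So time-sharing achieves $a$ whenever
$$
\sum_{k=1}^m\frac{k}{c_k}(a_k-a_{k+1})\le1 .
$$
For the AWGN channel this is the inner bound of [1, Thm. 12], over which the best expected sum-rate is $\underline T$. For the BD channel the left side is $\sum_ja_j$, so all of $\mathcal P$ is achieved, which is [1, Thm. 7].

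*Remark 3:* The throughput tends to one whenever $mp\to\infty$. Indeed, $S_k\le k$ gives $T\le1$. For $\varepsilon>0$ and $k=\min\{m,\lceil(1+\varepsilon)mp\rceil\}$, Chebyshev's inequality gives $F_{m-1,k-1}(p)\to1$, so $\liminf T\ge1/(1+\varepsilon)$.

## VII. Example 2: The $m$-User Symmetric AWGN Channel

### A. The throughput to within one bit

The following theorem collects [1, Thms. 13–15].

**Theorem 8.** *For the symmetric AWGN channel, and all $m\ge2$, $p\in(0,1]$, and $P>0$,*
$$
\underline T\le T\le\overline T\le\underline T+1. \tag{13}
$$
*Moreover:*

1. *For $p\in(p_{k-1}(P),p_k(P)]$,*
$$
\underline T=\frac{\mathcal C(kP)}{k}\,mp\,F_{m-1,k-1}(p),
$$
*and this is achieved with one message per user at rate $\mathcal C(kP)/k$.*
2. *For $p\in(p_{k-1},p_k]$,*
$$
\overline T=mp\sum_{i=k}^m v_{k,i}\,F_{m-1,i-1}(p),
$$
*where $v_{k,i}=a_i^*-a_{i+1}^*$, with $a^*$ given by (11) and $a^*_{m+1}=0$.*
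3. *Both bounds are continuous in $p$. Each is concave and strictly increasing on every interval of its own partition.*

*Proof.* For $j\ge2$,
$$
d_j=\frac12\log\frac{1+jP}{1+(j-1)P}\le-\frac12\log\Bigl(1-\frac1j\Bigr)\le\frac1j .
$$
The last step holds because the convex function $-\frac12\log(1-x)$ agrees with $x$ at $x=0$ and $x=\frac12$. With $k$ as in Theorem 5, we obtain
$$
\overline T-\underline T\ \le\ \overline T-T_k\ =\ \sum_{j>k}\Pr\{N=j\}\,j\,d_j\ \le\ \Pr\{N>k\}. \tag{14}
$$
Together with Lemma 4, this proves (13).

Part 1 follows from Lemma 4 and Proposition 6. For part 2, the BD case of Proposition 6 shows that $k$ maximizes $S_k/k$ on $(p_{k-1},p_k]$. There $\overline T=\sum_jw_ja_j^*$, which equals $\sum_{i\ge k}v_{k,i}S_i$ by (8).

For part 3, both bounds are maxima of finitely many polynomials in $p$, since $\mathcal P$ is a polytope that does not depend on $p$. On its $k$th interval, each bound is a non-negative, non-zero combination of the $S_i$ with $i\ge k$. That interval lies in $(0,p_k]\subseteq(0,p_i]$, so part 3 of Proposition 6 applies. ∎

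*Remark 4:* The coefficients $v_{k,i}$ are those of [1, Thm. 14], after correcting two misprints in the case $k=1$. The correct values are $v_{1,1}=2c_1-c_2$ and $v_{1,i}=2c_i-c_{i-1}-c_{i+1}$ for $1<i<m$.

### B. From one bit to half a bit

The right side of (14) is the collision probability of the $k$th single-rate scheme. To bound it, we use a classical fact on the binomial median [14]: if $k$ is an integer with $k\ge mp$, then $\Pr\{N\le k\}\ge\frac12$.

**Corollary 9.** *In Theorem 8, $\overline T-\underline T\le\frac12$.*

*Proof.* Let $k$ be as in Theorem 5. If $k=m$, the right side of (14) is zero. Otherwise (5) and (10) give $(m-k)p\le k(1-p)$, that is, $k\ge mp$. Hence $\Pr\{N>k\}\le\frac12$. ∎

## VIII. Discussion

Identity (9) explains why layering gains so little. Up to the threshold $k$, a single rate already matches the outer bound. Beyond it, the $j$th user adds only $d_j\le1/j$ to the Gaussian sum capacity, and this cancels the factor $j$ in the weight $w_j$.

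The proof of (13) uses independence of the users' activity only through the monotonicity of the ratios (5). It therefore applies to any exchangeable activity pattern for which $\Pr\{N=j\}$ is positive and log-concave on $[m]$.

Like [1], we assume synchronized users, a receiver that knows the active set, and, for the throughput results, equal received powers. We do not determine the exact Gaussian throughput, and we do not claim that the constants $1/2$ and $1/\sqrt2$ are optimal.

## Appendix I: Proof of Theorem 3

Assume $P_1\ge P_2$. If $(x_1',x_2',y_1',y_2')$ is achievable, then either $y_i'$ can be lowered with the other coordinates fixed, by moving bits out of the message that is always decoded. Replacing $y_i'$ with $\min\{y_i,y_i'\}$ and using (4), we see that it suffices to approximate
$$
\mathbf r=(x_1,\,x_2,\,x_1-t,\,x_2-t).
$$
If $t=0$, then $\mathbf r$ is achievable by (2). Suppose that $t>0$, and let
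$$
\theta=\frac{t}{b_1+b_2-c}\in(0,1],\qquad \mathbf v=(b_1,\,b_2,\,c-b_2,\,c-b_1).
$$
If $\theta=1$, then $\mathbf r=\mathbf v$. Otherwise, put $s_i=(x_i-\theta b_i)/(1-\theta)$, so that
$$
\mathbf r=\theta\,\mathbf v+(1-\theta)(s_1,s_2,s_1,s_2).
$$
Here $s_i\le b_i$ and $s_1+s_2=c$, hence also $s_i\ge0$. The tuple $(s_1,s_2,s_1,s_2)$ is therefore achievable by (2). By time-sharing, it remains to approximate $\mathbf v$.

We use a superposition scheme from [1, App. I]. User 2 sends a Gaussian codeword of power $P_2$ and rate $b_2$, decoded only when that user is alone. User 1 sends an independent codeword of the same power and rate, plus a top layer of power $P_1-P_2$ and rate
$$
R=\mathcal C\Bigl(\frac{P_1-P_2}{1+2P_2}\Bigr)=c-\mathcal C(2P_2).
$$
The top layer is always decoded, treating the other codewords as Gaussian noise. When user 1 is alone, the receiver subtracts it and decodes the lower layer. This achieves $\mathbf v'=(R+b_2,\,b_2,\,R,\,0)$. Define
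$$
\varepsilon=c-b_1=\mathcal C\Bigl(\frac{P_2}{1+P_1}\Bigr),\qquad
\delta=\mathcal C(2P_2)-b_2=\mathcal C\Bigl(\frac{P_2}{1+P_2}\Bigr).
$$
Then $0\le\varepsilon\le\delta\le\frac12$ and $\mathbf v-\mathbf v'=(\delta-\varepsilon,\,0,\,\delta,\,\varepsilon)$. Consequently
$$
\|\mathbf v-\mathbf v'\|^2=(\delta-\varepsilon)^2+\varepsilon^2+\delta^2\le2\delta^2\le\tfrac12 . \qquad\blacksquare
$$

## Appendix II: Proof of Proposition 6

Let $0<p<1$ and $1\le k<m$. Define
$$
\phi_k(p)=\frac{S_k}{k\,w_{k+1}},\qquad \eta_k=\frac{(k+1)d_{k+1}}{c_{k+1}} .
$$
Substituting $S_{k+1}=S_k+w_{k+1}$ gives
$$
T_k-T_{k+1}=\frac{c_{k+1}w_{k+1}}{k+1}\bigl[(1-\eta_k)\phi_k(p)-1\bigr]. \tag{15}
$$
For the BD channel, $\eta_k=0$. For the AWGN channel, put $\ell_j=\ln(1+jP)$ and $\psi(y)=(1-e^{-y})/y$. Then
$$
\eta_k=\frac{\psi(\ell_{k+1})}{\psi(\ell_{k+1}-\ell_k)} .
$$
The function $\psi$ is positive and strictly decreasing, $\ell_{k+1}$ increases with $k$, and $\ell_{k+1}-\ell_k$ decreases. So $0<\eta_k<1$, and $\eta_k$ decreases with $k$.

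*Existence and uniqueness.* By (5), each $w_j/w_{k+1}$ with $j\le k$ is a positive multiple of a positive power of $(1-p)/p$. Thus $\phi_k$ decreases strictly from $\infty$ to $0$ on $(0,1)$. The difference (15) therefore has a single zero $q_k$, is positive to its left, and is negative to its right.

*Part 2.* We have $\phi_k(p_k(P))>1=\phi_k(p_k)$, so $p_k(P)<p_k$. At $p=k/m$, (5) gives $w_1<\dots<w_k=w_{k+1}$. Hence $\phi_k(k/m)\le1$, with equality exactly when $k=1$. This shows that $p_1=1/m$ and that $p_k<k/m$ for $k\ge2$. For the BD channel and $k=m-1$, equation (12) reads $1-p^{m-1}=(m-1)/m$, which gives $p_{m-1}$.

*Part 1.* Let $k\le m-2$ and $p=q_k$. Since $p\le k/m$, (5) gives
$$
(k+1)w_{k+2}=\frac{(m-k-1)p}{1-p}\,w_{k+1}<k\,w_{k+1}.
$$
As $S_{k+1}>S_k$, it follows that $\phi_{k+1}(p)>\phi_k(p)$. Hence
$$
(1-\eta_{k+1})\phi_{k+1}(q_k)>(1-\eta_k)\phi_k(q_k)=1,
$$
which means that $q_k<q_{k+1}$. Now, for any $k\in[m]$ and $p\in(q_{k-1},q_k]$ with $p<1$, the signs in (15) give $T_1\le\dots\le T_k\ge\dots\ge T_m$. At $p=1$, only $T_m$ is non-zero.

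*Part 3.* For $k=m$ we have $S_m=mp$. Let $k<m$ and put $w_{m+1}=0$. Differentiating in $p$ and using (5) gives $p\,w_j'=j(w_j-w_{j+1})$. Summing over $j\le k$, and then differentiating once more, we find
$$
p\,S_k'=S_k-k\,w_{k+1}=k\,w_{k+1}(\phi_k-1),\qquad
p^2S_k''=-k(k+1)(w_{k+1}-w_{k+2}).
$$
The first expression is positive for $p<p_k$. By (5), the second is negative for $p\le k/m$, and so on $(0,p_k]$. ∎
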